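\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{co}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}
\newtheorem{theol}{Theorem}
\renewcommand{\thetheol}{\Alph{theol}}
\theoremstyle{remark}
\newtheorem{re}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\VN}{V\~u Ng\d{o}c}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\textbf{Taylor series invariants and rigidity of algebraic integrable systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
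\noindent Semitoric systems are classified by five invariants. For smooth systems, the Taylor series invariant of a focus-focus point can be chosen independently of all the others. We prove that systems given by algebraic formulas behave in the opposite way.\\

\noindent In any number of degrees of freedom, a smooth symplectic equivalence between two algebraic integrable systems near an unstable fibre is algebraic on the base. For algebraic semitoric systems, the Taylor series at a single focus-focus point determines the whole system up to finitely many possibilities on a given Hamiltonian $\mathbb S^1$-space. Under a condition on the Picard--Fuchs equation, which cannot be omitted, it determines the system and the manifold uniquely. Among all algebraic semitoric systems with isolated fixed points, the coupled spin-oscillator is characterised by its Taylor series alone.
\end{abstract}

\section{Introduction}

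The integrable systems of mechanics are nearly always given by algebraic formulas, while their symplectic classification takes place in the smooth category. The best understood class is that of semitoric systems in dimension four. Pelayo \& \VN\ \cite{PV1,PV2} classified them by the number of focus-focus points, a polygon, and a height, a twisting index and a Taylor series for each focus-focus point. The Taylor series, introduced in \cite{Vu1}, describes a neighbourhood of one fibre. It can be prescribed freely and says nothing about the rest of a smooth system.

Considerable effort has gone into computing this series and its hyperbolic analogues. It was done for the spherical pendulum by Dullin \cite{Du}, for the Euler top by Papadopoulos \& Dullin \cite{PD}, for the spin-oscillator and the coupled angular momenta by Alonso \& Dullin \& Hohloch \cite{ADH,ADH2}, and recently for the champagne bottle by Christov \cite{Ch}. A few coefficients can show that two systems are different. Such computations leave open what it means for two explicit systems to have the \emph{same} series, and whether every list of invariants comes from an explicit system.

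We show that for algebraic systems the Taylor series is a global invariant. Equality of two series forces an algebraic correspondence between the bases, and it leaves almost no freedom for the other invariants.

\subsubsection*{Setting and conventions}

An integrable system $(M,\omega,F)$ with $F:M\to\R^n$ and $\dim M=2n$ is called \emph{algebraic} if $M$ is a connected Nash submanifold of some $\R^N$ and $\omega$ and $F$ are Nash. Here Nash means real analytic and semialgebraic. This covers polynomial systems on products of spheres and planes, on cotangent bundles of spheres and on toric manifolds. There is no assumption on the flows or on the complexified fibres. An analytic map between open subsets of $\R^n$ or $\C^n$ is \emph{algebraic} if its components are algebraic over the field of rational functions.

An \emph{equilibrium} is a point where $dF=0$, and \emph{orbits} are those of the joint flow of $F$. We call a compact connected component $\Lambda$ of a fibre of $F$ \emph{unstable} if the following conditions hold.
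\begin{enumerate}[(a)]
\item The closure of every orbit in $\Lambda$ contains an equilibrium. All equilibria in $\Lambda$ are non-degenerate, with only hyperbolic and focus-focus components.
\item The complexified germs of $F$ at these equilibria all have the same germ of critical values.
\end{enumerate}
Condition (b) is empty if there is only one equilibrium. The once-pinched torus, the figure eight, the separatrix of the reduced Euler top and their products are unstable fibres.

A \emph{semitoric system} is an integrable system $F=(L,H)$ in dimension four such that $L$ is proper and generates an effective $2\pi$-periodic flow, and all singularities are non-degenerate without hyperbolic components. As in \cite{PV1}, we always assume that each level of $L$ contains at most one focus-focus point. An \emph{isomorphism} is a $C^\infty$ symplectomorphism pulling $(L',H')$ back to $(L,f(L,H))$ with $\partial f/\partial H>0$.

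\subsubsection*{Main results}

The first result does not involve a circle action and holds in every dimension.

\begin{theol}
Let $\Lambda$ and $\Lambda'$ be unstable fibres of two algebraic integrable systems. Let $\Psi$ be a $C^\infty$ symplectomorphism between neighbourhoods of them, with $\Psi(\Lambda)=\Lambda'$ and $F'\circ\Psi=g\circ F$ for a germ of diffeomorphism $g$. Then $g$ is analytic and algebraic.
\end{theol}

This is proved in Section \ref{sec:alg}. For systems with two degrees of freedom that are integrable in abelian functions, it follows that equal focus-focus Taylor series force the complex Liouville tori to be isogenous (Theorem \ref{isog}).

We then pass from one fibre to the whole manifold. The \emph{privileged polygon} of a semitoric system at a focus-focus point $m$ is the representative of the polygon invariant that has all cuts upwards, twisting index $0$ at $m$, and the image of $m$ on the horizontal axis. We call an algebraic semitoric system \emph{primitive} if, on a generic level of $L$, the Picard--Fuchs equation of the reduced period has no logarithmic singularity strictly between the minimum and the maximum of $H$ (Definition \ref{prim}). The spin-oscillator and the coupled angular momenta are primitive.

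\begin{theol}
Consider algebraic semitoric systems that have a focus-focus point with a given Taylor series invariant. In \textup{(i)} and \textup{(ii)}, normalise $L$ to vanish at this point.
\begin{enumerate}[(i)]
\item Two such systems with the same privileged polygon are isomorphic.
\item Two such systems that are primitive are isomorphic, provided that $L(M)=L'(M')$ or that both circle actions have isolated fixed points.
\item Up to isomorphism, only finitely many such systems have a given underlying Hamiltonian $\mathbb S^1$-space.
\end{enumerate}
\end{theol}

Thus in (ii) one Taylor series determines the manifold, the polygon, the number of focus-focus points, all heights, all twisting indices and all other Taylor series. The proviso excludes symplectic cuts along levels of $L$. Without primitivity (ii) is false, as Example \ref{counter} shows. For the system of \cite{ADH}, however, the competing system need not be assumed primitive.

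\begin{theol}
Suppose that an algebraic semitoric system has isolated $\mathbb S^1$-fixed points and a focus-focus point in $L^{-1}(0)$ with the Taylor series invariant of a coupled spin-oscillator. Then it is isomorphic to that spin-oscillator.
\end{theol}

In particular, changing only the height or the twisting index of the spin-oscillator gives a smooth semitoric system \cite{PV2} without any algebraic model. We also prove that the Taylor series of an algebraic semitoric system is always transcendental, so it is never a polynomial (Corollary \ref{transc}). These are obstructions to the search for explicit models of prescribed invariants, for which see Le Floch \& Palmer \cite{LP}.

The closest earlier work is \cite{Du,PD,ADH}. It contains the idea, developed there for elliptic integrals, that the Taylor series expresses a real period in terms of vanishing periods. We regard equality of two series as an unexpected relation between periods and apply the Ax--Schanuel theorem of Bakker \& Tsimerman \cite{BT}, which also follows from the work of Bl\'azquez-Sanz \& Casale \& Freitag \& Nagloo \cite{BCFN}. The edges of the polygon are then detected with Deligne's semisimplicity theorem and the local invariant cycle theorem.

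\subsubsection*{Structure of the paper}

Section 2 describes the actions near an unstable fibre and recalls the semitoric invariants. Section 3 shows that actions are period functions. Section 4 proves Theorem A. Section 5 locates the edges of the polygon by means of the reduced period. Section 6 proves Theorem B. Section 7 proves Theorem C and gives the counterexample.

\section{Actions and semitoric invariants}

The \emph{action} $I$ of a family of loops in the regular part of the fibres is $1/2\pi$ times the symplectic area they sweep out. If the loops are closed trajectories of the joint flow, then $2\pi\,dI$ is their joint time, seen as a one-form on the base. All systems in this section are real analytic.

\subsection{The actions near an unstable fibre}

The logarithmic form of the actions is known in several settings, see \cite{Vu1,DV,Zu}. We derive the analytic version that we need.

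Let $\Lambda$ be an unstable fibre over $0$. It has finitely many equilibria. By Vey's theorem \cite{Ve}, each equilibrium $m$ has an analytic symplectic chart
\[
U_m=\{|\xi_k|,|\eta_k|<2\varepsilon,\ k=1,\dots,r\},\qquad \xi_k,\eta_k\in\K_k,
\]
and there are analytic coordinates $z^m=(z_1^m,\dots,z_r^m)$ on the base with $z_k^m\circ F=\bar\xi_k\eta_k$. Here $\K_k=\R$ for a hyperbolic block and $\K_k=\C$ for a focus-focus block. We take the charts disjoint. For $t\in\prod\K_k$, the time-one flow of $\Re\sum\bar t_kz^m_k$ is
\begin{equation}\label{flow}
(\xi_k,\eta_k)\mapsto(e^{t_k}\xi_k,e^{-\bar t_k}\eta_k).
\end{equation}
We write $z^*$ for the holomorphic extension of $\bar z$ to the complexified base. The complex critical values near $m$ form the hypersurfaces $z_k^m=0$ and $(z_k^m)^*=0$.

The signs of $\Re z_k^m$ and $\Im z_k^m$ can be changed by linear changes of chart. By (b), we can therefore number and orient the blocks so that $z_k^m=u\,z_k^{\tilde m}$ with an analytic unit $u$, for any two equilibria $m,\tilde m$. For real blocks we arrange $u(0)>0$.

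For a complex block, the flow of $\Im z_k^m$ is $2\pi$-periodic near $m$, hence near $\Lambda$ by analyticity. By \eqref{flow}, a function on the base that vanishes at $0$ and has a $2\pi$-periodic flow near $\tilde m$ is an integer combination of the $\Im z_i^{\tilde m}$. Comparing differentials and exchanging $m$ and $\tilde m$ gives $u(0)=\pm1$ and $\Im z_k^m=\pm\Im z_k^{\tilde m}$. We arrange the sign $+$. The functions $\ell_k:=\Im z_k^m$ are then independent of $m$ and generate the action of a torus $K$ near $\Lambda$.

A \emph{chamber} is a subset of the base near $0$ obtained by prescribing the sign of $z_k^m$ for each real block. For complex blocks we cut the logarithm along the positive real axis.

\begin{lemm}\label{actions}
For each chamber there are analytic coordinates $w=(w_1,\dots,w_r)$ near $0$, with $w_k/z_k^m$ a unit, and families of loops $\beta_1,\dots,\beta_r$ over the cut chamber with actions
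\begin{equation}\label{Ik}
2\pi I_k=S_k(w)-\Re(w_k\log w_k-w_k),
\end{equation}
where $S_k$ is analytic at $0$.
\end{lemm}

\begin{proof}
The joint flow on $\Lambda$ is an action of $\R^r\times K$. Call a connected component of the regular part of some $\Lambda\cap U_m$ a \emph{corner}. On a corner exactly one of $\xi_k,\eta_k$ is non-zero for each $k$, and this choice is its \emph{type}. By \eqref{flow}, a corner is the bijective image under an orbit map of $O\times K$, where $O\subset\R^r$ is a translate of an open orthant that depends only on the type.

Every element of $\R^r\times K$ is a difference of two elements of $O\times K$, and by (a) every regular orbit contains a corner. So regular orbits are free. By (a) and compactness, finitely many translates of the sets $\Lambda\cap U_m$ cover $\Lambda$. Hence all points of a regular orbit $\R^r\times K$ lie within a bounded distance of its corners, so every type occurs in it. Two corners of the same type in one orbit would meet. Thus each regular orbit contains exactly one corner of each type.

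Through each corner $p\subset U_m$ passes an analytic section $s_p$ of $F$. It is obtained by fixing the non-zero coordinates at $\pm\varepsilon$, with sign $+$ in complex blocks, and solving $\bar\xi_i\eta_i=z_i^m$ for the others.

Fix $k$ and the chamber, and let $p\subset U_m$ be a corner on which all $\eta_i\ne0$. The flow \eqref{flow} in the $k$-th block with $\bar t_k=\log(\varepsilon^2/z_k^m)$, or its real part for a real block, carries $s_p(c)$ within $U_m$ to $s_{\tilde p}(c)$ for another corner $\tilde p$. Let $p^+$ be the corner of the type of $p$ in the orbit of $\tilde p$. By the implicit function theorem, $s_{\tilde p}(c)$ flows to $s_{p^+}(c)$ in a joint time that is analytic at $c=0$.

The map $p\mapsto p^+$ of a finite set has a cycle. Let $m_1,\dots,m_\nu$ be the equilibria along it. Concatenating the paths gives a loop $\beta_k$ with
\[
2\pi\,dI_k=-\sum_{a=1}^\nu\Re\big(\log z_k^{m_a}\,dz_k^{m_a}\big)+\text{analytic}.
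\]
Put $w_k=\sum_az_k^{m_a}$. Each $z_k^{m_a}/w_k$ is a unit that is positive at $0$. So the right-hand side is $-\Re(\log w_k\,dw_k)$ plus an analytic form, which is closed. Integration gives \eqref{Ik}.
\end{proof}

\begin{lemm}\label{analytic}
Let $\Psi$ and $g$ be as in Theorem A. Then $g$ is analytic, and the choices in Lemma \ref{actions} can be made so that $w'\circ g=w$ and $S_k'=S_k$.
\end{lemm}

\begin{proof}
The map $\Psi$ sends equilibria to equilibria, and its linearisation matches their blocks. Number and orient the blocks of the second system so that $z'\circ g=z+O(|z|^2)$ for one pair of corresponding equilibria. Since $g$ preserves critical values, it preserves each set $z_k=0$ and each chamber. The periodicity argument above gives $\ell_k'\circ g=\ell_k$.

Moreover, $\Psi$ induces a type-preserving bijection between corners, seen as germs at the equilibria. It commutes with $p\mapsto\tilde p$ and $p\mapsto p^+$. Define $\beta'_k$ by the cycle corresponding to that of $\beta_k$. Then $\Im w'_k\circ g=\Im w_k$, and the loops $\Psi(\beta_k)$ and $\beta_k'$ follow the same sequence of corners, alternately through a chart and along a regular orbit of $\Lambda'$. These orbits, and the components of regular fibres in a chart, retract onto $K$-orbits. So the two loops are homologous up to a loop in a $K$-orbit. After correcting $\beta'_k$ by that loop and adjusting constants, we have $I_k'\circ g=I_k$.

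Restrict this identity to a generic ray $c=tv$ in the chamber. By \eqref{Ik}, the function $\Re(w_k-w_k'\circ g)(tv)\log t$ is smooth at $t=0$, so its first factor is flat. Hence $g$ has the same Taylor series as the analytic map $g_0=w'^{-1}\circ w$. It follows that $S_k-S_k'$ is flat, hence zero, and that $I_k'\circ g=I_k'\circ g_0$.

For fixed non-zero values of the $\ell'_k$, the map $\Re w'\mapsto 2\pi(I'_1,\dots,I'_r)$ is defined on a convex set and has Jacobian $\operatorname{diag}(-\log|w'_k|)+O(1)$. Near $0$ this matrix has positive definite symmetric part, so the map is injective. Thus $g=g_0$ on the chamber. Being the sum of the Taylor series of $g$, the map $g_0$ is the same for all chambers.
\end{proof}

\subsection{The semitoric invariants}\label{sec:inv}

Let $(M,\omega,(L,H))$ be semitoric and $B=F(M)$. We use the following results of \VN\ \cite{Vu2}. The fibres are connected. The set $B_r$ of regular values is connected and equals the interior of $B$ minus finitely many focus-focus values $c_i=(l_i,h_i)$. There is a homeomorphism
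\[
\psi(l,h)=(l,I(l,h))
\]
from $B$ onto a convex polygon $\Delta$, where $I$ increases with $h$ and is an action away from the upward vertical cuts starting at the $c_i$. It is unique up to adding to $I$ a constant and an integer multiple of $l$. The length of the slice $\Delta_l$ over $l$ is the Duistermaat--Heckman function of $L$. Over the interior of $L(M)$, each vertex of the lower boundary of $\Delta$ comes from an isolated fixed point, and the slope jumps there by $1/|ab|$, where $a,b$ are the isotropy weights.

Near $c_i$ choose Vey coordinates $z=j+\mathrm i(l-l_i)$ with $\partial j/\partial h>0$. Lemma \ref{actions} with $r=\nu=1$ gives
\begin{equation}\label{Si}
2\pi I=S_i(z)-\Re(z\log z-z),\qquad 0\le\arg z\le2\pi,
\end{equation}
with $S_i$ analytic. The \emph{Taylor series invariant} is $S_i$ modulo constants and integer multiples of $2\pi l$. The discarded constant records the height, and the discarded integer records the twisting index. In the form given in \cite{PPT}, the classification of \cite{PV1} reads as follows.

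\begin{theo}[Pelayo \& \VN]\label{class}
Two semitoric systems are isomorphic if and only if $\psi$ and $\psi'$ can be chosen so that the polygons, the points $\psi(c_i)$ and the Taylor expansions of the $S_i$ coincide.
\end{theo}

The privileged polygon at $c_i$ corresponds to the choice of $\psi$ with $S_i(0)=0$ and $\partial_lS_i(0)\in[0,2\pi)$. The \emph{reduced period} $T=2\pi\,\partial I/\partial h$ does not depend on $\psi$. It is a positive analytic function on $B_r$.

\section{Period functions}

We refer to \cite{PS} for Hodge theory. Let $\mathcal V$ be an admissible graded-polarisable variation of integral mixed Hodge structures on a smooth irreducible complex variety $Y$. A \emph{period function} on $Y$ is a germ obtained by pairing a regular section of the underlying algebraic bundle of such a $\mathcal V$ with a flat section of its complex dual.

Period functions are stable under linear combinations, derivatives, analytic continuation and pull-back. They have moderate growth, so a period function with finitely many branches is algebraic. The monodromy of $\mathcal V$ along any holomorphic punctured disc in $Y$ is quasi-unipotent.

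Fix $y_0\in Y$. Flat transport along paths defines a leaf $\mathcal L$ in the algebraic bundle of linear isomorphisms $\mathcal V_y\to\mathcal V_{y_0}$. Its Zariski closure $\Omega$ is the \emph{period torsor}. It is a torsor over $Y$ under the Zariski closure $G$ of the monodromy group \cite{BT}, so it is smooth of dimension $\dim Y+\dim G$. Each period function of $\mathcal V$, with all its branches, is the restriction to $\mathcal L$ of a regular function on $\Omega$.

\begin{theo}[Bakker \& Tsimerman {\cite[Theorem 1.3]{BT}}]\label{AS}
Let $\Gamma$ be a germ of complex submanifold that is Zariski dense in $Y$. Then the Zariski closure of a lift of $\Gamma$ to $\mathcal L$ has dimension at least $\dim\Gamma+\dim G$. Equivalently, its codimension in $\Omega$ is at most $\dim Y-\dim\Gamma$.
\end{theo}

In \cite{BT} this is stated in contrapositive form: if the inequality fails, then $\Gamma$ lies in a proper weak Mumford--Tate subvariety of $Y$.

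Now let $(M,\omega,F)$ be an algebraic system. Apply the Artin--Mazur theorem \cite[Theorem 8.4.4]{BCR} to $F$, the coordinates of $\R^N$ and their Poisson brackets. It identifies $M$ with an open set of real points of a smooth irreducible quasi-projective variety $X$ on which $F$ and the Poisson tensor are regular. We remove the degeneracy locus of this tensor, which does not meet $M$. Then $\omega$ is a regular symplectic form on $X$, and the smooth fibres $X_c$ of $F:X\to\C^n$ are Lagrangian.

\begin{lemm}\label{isperiod}
Near a generic point, every action of an algebraic system is a period function on a Zariski open subset of $\C^n$.
\end{lemm}

\begin{proof}
Fix a generic real value $c_0$ in the domain of the action. For $c$ in a suitable Zariski open set, the groups $H^2(X,X_c\cup X_{c_0})$ form an admissible graded-polarisable variation \cite{Sa}. The underlying algebraic bundle is the relative algebraic de Rham cohomology. Since $\omega$ vanishes on the fibres, it defines a regular section. The cylinder swept out by the loops between $c_0$ and $c$ is a flat family of relative cycles, and the pairing is $2\pi(I(c)-I(c_0))$.
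\end{proof}

\section{Algebraicity of symplectic equivalences}\label{sec:alg}

\begin{prop}\label{key}
Let $w:D\to\mathbb D$ and $w':D'\to\mathbb D$ be biholomorphisms from open subsets of $\C^n$ onto a polydisc centred at $0$. Let
\[
E(w)=\sum_{k=1}^na_kw_k\log w_k+s(w),
\]
with all $a_k\ne0$ and $s$ holomorphic on $\mathbb D$. Suppose that some germ of $E\circ w$ and some germ of $E\circ w'$ are period functions on Zariski open subsets $Y$ and $Y'$ of $\C^n$. Then $g=w'^{-1}\circ w$ is algebraic.
\end{prop}

\begin{proof}
The set $D\cap Y\cap\{\prod w_k\ne0\}$ is connected and contains loops with arbitrary winding numbers around the hypersurfaces $w_k=0$. So all branches of $E\circ w$ on it are period functions. Taking differences of branches shows that the $w_k$ are period functions too. The same holds for $w'$.

Let $\Gamma=\{w=w'\}\subset D\times D'$ be the graph of $g$. Its Zariski closure $Z\subset\C^{2n}$ is irreducible, of dimension $n+d$ say. We assume $d>0$ and derive a contradiction. Let $Z^\circ$ be the smooth part of $Z\cap(Y\times Y')$. Let $Z_1$ be an irreducible analytic component of $Z\cap(D\times D')$ containing $\Gamma$. Then
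\[
Z_1^*=Z_1\cap Z^\circ\cap\Big\{\prod w_kw_k'\ne0\Big\}
\]
is the complement of a proper analytic subset of $Z_1$. It is connected, and it contains a dense open subset of $\Gamma$.

\emph{Step 1: a loop that separates the two functions.} At the point $w=w'=0$, the set $Z_1\cap\{w'=0\}$ has dimension at least $d>0$. So it contains a point $y$ with $w_{k_0}(y)\ne0$ for some $k_0$. By curve selection, there is a holomorphic disc $u$ in $Z_1$, centred at $y$, whose punctured image lies in $Z_1^*$. Let $\nu_k$ and $\nu'_k$ be the orders of $w_k\circ u$ and $w'_k\circ u$ at the centre. Then $\nu_{k_0}=0<\nu'_{k_0}$. Hence we can choose $x\in\Gamma\cap Z_1^*$ with
\[
\kappa:=2\pi\mathrm i\sum_ka_k(\nu_k-\nu_k')\,w_k(x)\ne0.
\]
Join $x$ within $Z_1^*$ to a small circle in the disc. This gives a loop $\gamma$ based at $x$.

Let $\mathcal V$ be the direct sum of the two variations, pulled back to $Z^\circ$. After replacing $u(t)$ by $u(t^q)$ for some $q\ge1$, which multiplies $\kappa$ by $q$, the monodromy of $\gamma$ is unipotent. Write it as $e^N$ with $N$ nilpotent.

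\emph{Step 2: counting relations.} Choose the logarithms near $x$ so that $E\circ w=E\circ w'$ on $\Gamma$. The period functions
\[
\Phi_0=E\circ w-E\circ w',\qquad \Phi_k=w_k-w_k'\quad(1\le k\le n)
\]
define regular functions on the period torsor $\Omega$ of $\mathcal V$. They vanish on the lift of the germ $(\Gamma,x)$ through a point $p\in\mathcal L$, hence on its Zariski closure $W$.

On $T_p\mathcal L\cong T_xZ$, the common kernel of $d\Phi_1,\dots,d\Phi_n$ is $T_x\Gamma$. So these differentials have rank at least $d$ at $p$.

Now consider the polynomial curve $t\mapsto e^{tN}p$ in $\Omega$. For $t\in\Z$, the point $e^{tN}p$ lies on $\mathcal L$ and corresponds to analytic continuation along $\gamma^t$. Therefore
\[
\Phi_0(e^{tN}p)=\kappa t,\qquad \Phi_k(e^{tN}p)=0\quad(1\le k\le n).
\]
These are identities between polynomials, so they hold for all $t\in\C$. The tangent vector of the curve at $p$ is annihilated by $d\Phi_1,\dots,d\Phi_n$ but not by $d\Phi_0$. Thus $d\Phi_0,\dots,d\Phi_n$ have rank at least $d+1$ at $p$.

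Since $W$ is irreducible and contains $p$, its codimension in $\Omega$ is at least $d+1$. Theorem \ref{AS} says that it is at most $d$. So $d=0$, and $g$ is algebraic.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{analytic}, $g=w'^{-1}\circ w$ and $S_k=S_k'$. As holomorphic coordinates take $w_k$ for each real block and $w_k,w_k^*$ for each complex block. By \eqref{Ik}, the sums $2\pi\sum I_k$ and $2\pi\sum I_k'$ are then given by the same function $E$ of the form in Proposition \ref{key}, with coefficients $-1$ or $-\frac12$. Both are period functions by Lemma \ref{isperiod}, so the proposition applies.
\end{proof}

We say that a system is \emph{algebraically completely integrable} if $X$ can be chosen so that the generic fibre $X_c$ is Zariski open in a semi-abelian variety $A_c$ on which the Hamiltonian vector fields of $F$ are translation invariant. Then $A_c=T_c^*\C^n/P_c$, where $P_c$ is the lattice of complex periods of the joint flow.

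\begin{theo}\label{isog}
Suppose that two algebraically completely integrable systems with two degrees of freedom have once-pinched focus-focus fibres with the same Taylor series invariant. Let $g$ be the induced map between the bases. For generic complex $c$ near the critical value, the lattices $P_c$ and $g^*P'_{g(c)}$ are commensurable. In particular, $A_c$ and $A'_{g(c)}$ are isogenous.
\end{theo}

\begin{proof}
By Proposition \ref{key}, the graph of $g$ is open in an algebraic surface, away from the singular points of that surface. Shrink the surface to a Zariski open set $Z^\circ$ that is \'etale over both bases and over which both families are topologically locally trivial. Let $P\subset P_c\cap g^*P'_{g(c)}$ be generated by the continuations of $2\pi\,dI$ along loops in $Z^\circ$. Loops $t_1,t_2$ around $z=0$ and $z^*=0$ add $-\pi\mathrm i\,dz$ and $-\pi\mathrm i\,dz^*$ to this form. The three covectors are independent over $\R$ for small $c$, so $P$ has rank at least $3$.

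By symmetry it suffices to show that $P$ has finite index in $P_c$. Otherwise $P$ has rank $3$ and $P_c$ has rank $4$. Then $A_c$ is an abelian surface, and the monodromy on $P_c\otimes\Q$ is symplectic and semisimple. So $P\otimes\Q$ has an invariant complementary line, on which the monodromy is $\pm1$. The maps $t_1^2$ and $t_2^2$ fix the same hyperplane, spanned by this line, $\pi\mathrm i\,dz$ and $\pi\mathrm i\,dz^*$. But $t_1^2-1$ and $t_2^2-1$ have different images. This is impossible, because for a symplectic map $t$ the image of $t-1$ is the orthogonal of its kernel.
\end{proof}

\section{The reduced period and the edges of the polygon}

From now on all systems are algebraic and semitoric and have a focus-focus point. A statement holds for \emph{generic} $l$ if it holds for all but countably many $l$ in the interior of $L(M)$. We write $[h_-(l),h_+(l)]$ for the range of $H$ on $L^{-1}(l)$.

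Since $T$ is analytic on the connected set $B_r$, Lemma \ref{isperiod} shows that its germs are branches of one period function on a Zariski open set $Y\subset\C^2$. For generic $l$, the set $\Sigma_l=\{h:(l,h)\notin Y\}$ is finite, and $T(l,\cdot)$ continues along all paths in $\C\setminus\Sigma_l$. Its branches span a finite-dimensional space, the solution space of its Picard--Fuchs equation.

\begin{de}\label{prim}
A point of $\Sigma_l$ is \emph{logarithmic} if the monodromy around it has infinite order on this space. The system is \emph{primitive} if, for generic $l$, there is no logarithmic point in $(h_-(l),h_+(l))$.
\end{de}

\begin{lemm}\label{nonalg}
For generic $l$, the function $T(l,\cdot)$ is not algebraic.
\end{lemm}

\begin{proof}
Otherwise there is a $D$ such that the functions $h^aT^b$, $0\le a,b\le D$, are linearly dependent for uncountably many $l$. Their Wronskian with respect to $h$ is analytic on $B_r$ and vanishes on uncountably many vertical segments, so it vanishes identically. Then $T(l_i,\cdot)$ is algebraic on a segment ending at a focus-focus value. But by \eqref{Si} it diverges logarithmically there.
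\end{proof}

The real branch of $T$ is regular at $h_\pm(l)$. We now show that some other branch is not, and that this remains true on every finite cover. Fix a generic $l$ and a sufficiently large finite set $\Sigma\supset\Sigma_l\cup\{h_+\}$. Take a real base point $h_*$ slightly below $h_+$, and let $t$ be the small loop around $h_+$. The case of $h_-$ is identical.

\begin{lemm}\label{edge}
Let $\Pi\subset\pi_1(\C\setminus\Sigma,h_*)$ be a subgroup of finite index, and let $t^q\in\Pi$ with $q\ge1$. There is a linear combination $U$ of the branches $\gamma T$, $\gamma\in\Pi$, such that $(t^q-1)U-T$ is an algebraic function of $h$.
\end{lemm}

\begin{proof}
Let $X_l=\{L=l,\ dL\ne0\}\subset X$. Choose a smooth projective compactification $\overline X_l$ on which $H$ extends to a morphism to $\mathbb P^1$. We require that over $\C\setminus\Sigma$ this morphism be smooth and the pair $(\overline X_l,X_l)$ be topologically locally trivial. Let $V$ and $\overline V$ be the rational first homology groups of the fibres over $h_*$ in $X_l$ and in $\overline X_l$.

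The kernel of $V\to\overline V$ is spanned by meridians of boundary divisors, so it has finite monodromy. By Deligne's semisimplicity theorem \cite{De}, $\overline V$ is a semisimple $\Pi$-module. Integration of the form $\omega/dH$ gives a monodromy-equivariant map $\operatorname{per}$ from $V$ to period functions of $h$. It sends a cycle to $2\pi$ times the $h$-derivative of its action.

At a real point where $H=h_+$, choose an analytic surface in $L^{-1}(l)$ transverse to the circle orbit. This point is transversally elliptic, so $h_+-H=x^2+y^2$ in suitable coordinates on the surface. The level circles define a class $\delta\in V$. They lie on real Liouville tori, so $\operatorname{per}(\delta)=aT$ for an integer $a$. The area they enclose is not constant, so $a\ne0$.

In the complexified surface, $\delta$ is the vanishing cycle of a Morse point. Hence $t\delta=\delta$, and $\delta$ bounds in the preimage in $\overline X_l$ of a small disc around $h_+$. By the local invariant cycle theorem \cite{Cl,PS}, every $t$-invariant rational cohomology class of the compact fibre extends over this preimage. So all these classes vanish on $\delta$, which means that its image $\bar\delta$ lies in $(t-1)\overline V$.

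Since $\bar\delta$ is fixed by $t$, it has a preimage under $t-1$ in the generalised $1$-eigenspace. On that space $1+t+\dots+t^{q-1}$ is invertible. Thus $\bar\delta\in(t^q-1)\overline V$. Applying a $\Pi$-equivariant projection of $\overline V$ onto $\Q[\Pi]\bar\delta$, we find $v\in\Q[\Pi]\delta$ such that $(t^q-1)v-\delta$ lies in the kernel of $V\to\overline V$. The period of this class has finitely many branches, so it is algebraic. Take $U=\operatorname{per}(v)/a$.
\end{proof}

\begin{prop}\label{transfer}
Consider two systems and a value $l$ that is generic for both. Let $e$ be a non-constant analytic and algebraic function on an interval in $(h'_-,h'_+)$ ending at $h'_\pm$, with a finite limit $h_0$ there. Suppose that
\[
T'(l,h')=T(l,e(h'))\,\frac{de}{dh'}
\]
for some branch of $T(l,\cdot)$. Then $h_0$ is a logarithmic point of $T(l,\cdot)$.
\end{prop}

\begin{proof}
We apply Lemma \ref{edge} to the second system. Enlarge its finite set to contain the singularities of $e$ and all points where a branch of $e$ takes a value in $\Sigma_l$. Let $\Pi$ be the stabiliser of the germ of $e$. Each $\gamma T'$ with $\gamma\in\Pi$ equals $(\widetilde T\circ e)\,de/dh'$ for some branch $\widetilde T$ of $T(l,\cdot)$. If $h_0$ were not logarithmic, a suitable power $t^q\in\Pi$ would fix all these germs. Lemma \ref{edge} would then make $T'(l,\cdot)$ algebraic, contrary to Lemma \ref{nonalg}.
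\end{proof}

\begin{co}\label{transc}
The Taylor series invariant of an algebraic semitoric system converges, and its sum is not an algebraic function.
\end{co}

\begin{proof}
Convergence is part of \eqref{Si}. Suppose that $S_i$ is algebraic. Algebraic functions and logarithms of coordinates are period functions, so the right-hand side of \eqref{Si} is a period function of the variables $(z,z^*)$. Proposition \ref{key}, with $w'$ the identity, shows that $j$ is an algebraic function of $(l,h)$.

Now $T=\partial_hj\,(\partial_jS_i-\log|z|)$. So for generic $l$ near $l_i$ we have $T(l,\cdot)=a+b\log c$ with $a,b,c$ algebraic. For a suitable $q$, the operator $t^q-1$ sends every branch of such a function to an algebraic function. This contradicts Lemmas \ref{edge} and \ref{nonalg}.
\end{proof}

\section{Determination of the global invariants}

Consider two systems with focus-focus points on the level $0$ that have the same Taylor series invariant. Let $\psi,\psi'$ be the maps onto the privileged polygons $\Delta,\Delta'$. Let $J$ be the interior of $L(M)\cap L'(M')$.

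We say that the systems are \emph{matched} over an open interval $J_0$, with $0\in J_0\subset J$, if their focus-focus values over $J_0$ have the same images in the polygons and the same series $S_i$. By assumption they are matched over a small interval. Define
\[
g=\psi'^{-1}\circ\psi,\qquad g(l,h)=(l,f(l,h)),
\]
on the connected open set $\psi^{-1}\big(\operatorname{int}\Delta\cap\operatorname{int}\Delta'\cap(J_0\times\R)\big)$.

\begin{lemm}\label{galg}
If the systems are matched over $J_0$, then $f$ is analytic on this set and satisfies an irreducible polynomial equation $P(l,h,f(l,h))=0$.
\end{lemm}

\begin{proof}
Away from the cuts, $\psi$ and $\psi'$ are analytic local diffeomorphisms. By \eqref{Si}, continuation from left to right across a cut changes both $I$ and $I'$ by $l-l_i$. So $g$ is analytic across the cuts. Near a focus-focus value, \eqref{Si} and $S_i=S_i'$ give $g=z'^{-1}\circ z$, which is analytic. By Proposition \ref{key}, $g$ is algebraic near the marked value. The polynomial equation extends by the identity theorem.
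\end{proof}

\begin{lemm}\label{propag}
Suppose that $\Delta$ and $\Delta'$ agree over every interval over which the systems are matched. Then the systems are matched over $J$.
\end{lemm}

\begin{proof}
Let $J_0$ be the maximal interval over which they are matched. Suppose that its right endpoint $b$ lies in $J$; the left endpoint is treated in the same way. The polygons agree over $b$ by continuity. There are finitely many focus-focus values, and at most one for each system over $b$. By symmetry, we get a contradiction if we show that a focus-focus value $c_1$ of the first system over $b$ corresponds to a focus-focus value of the second, with the same series.

The map $g$ is defined and continuous on the side $l\le b$ of a neighbourhood of $c_1$, and $g(c_1)$ is an interior point of $F'(M')$. Fix a real $\kappa\ne0$ and consider the analytic arc $c(s)$ given by $z=(\kappa-\mathrm i)s$ for small $s\ge0$. Since $P$ is irreducible, its coefficients with respect to the last variable have only finitely many common zeros. So $f(c(s))$ is a continuous root of a non-zero polynomial with coefficients analytic in $s$. It is therefore a convergent Puiseux series. Along the arc, \eqref{Si} gives
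\[
2\pi I'(g(c(s)))=2\pi I(c(s))=-\kappa s\log s+\text{analytic}.
\]

If $g(c_1)$ were a regular value, then $I'$ on the side $l\le b$ would extend analytically to $g(c_1)$. The left-hand side would be a Puiseux series, which is impossible. So $g(c_1)$ is a focus-focus value.

In its Vey coordinate the image arc is $z'(s)=j'(s)-\mathrm is$, a Puiseux series of some order $\rho\in(0,1]$. By \eqref{Si}, the left-hand side equals $-\rho\,j'(s)\log s$ plus a Puiseux series. Hence $\rho\,j'(s)=\kappa s$. This forces $\rho=1$ and $j'(s)=\kappa s$. As $\kappa$ is arbitrary, $z'\circ g=z$ on the side $l<b$ near $c_1$. Then $S_1=S'_1$ there by \eqref{Si}, and so identically.
\end{proof}

For an interval $J_0$ over which the systems are matched, let $J_1\subset J_0$ be the set of $l$ for which the interiors of $\Delta_l$ and $\Delta'_l$ meet. By convexity it is an open interval containing $0$. For $l\in J_1$ the function $f(l,\cdot)$ is algebraic, because $P$ cannot vanish identically on a plane $l=\text{const}$.

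\begin{lemm}\label{conclude}
Suppose that, for every such $J_0$, we have $\Delta_l=\Delta'_l$ for generic $l\in J_1$. Suppose also that $L(M)=L'(M')$ or that both circle actions have isolated fixed points. Then the systems are isomorphic.
\end{lemm}

\begin{proof}
By continuity the slices agree over the closure of $J_1$ in $J_0$. They have positive length over $J$, so $J_1$ is closed in $J_0$ and equals $J_0$. By Lemma \ref{propag}, the systems are matched over $J$, and the polygons agree over $J$.

If the fixed points are isolated, the slice over a finite endpoint of $L(M)$ is a point. So this endpoint cannot be interior to $L'(M')$, and conversely. Thus $L(M)=L'(M')$ in both cases, and Theorem \ref{class} applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (i) follows from Lemma \ref{propag} and Theorem \ref{class}.

For the other parts, apply Proposition \ref{transfer} with $e=f(l,\cdot)^{-1}$. Its hypothesis follows by differentiating $I'(l,h')=I(l,e(h'))$. We obtain the following statement.
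\begin{quote}
$(*)$ For generic $l\in J_1$, an endpoint of $\Delta'_l$ that lies in the interior of $\Delta_l$ equals $I(l,h_0)$ for a logarithmic point $h_0\in(h_-(l),h_+(l))$.
\end{quote}
If both systems are primitive, then for generic $l\in J_1$ neither slice has an endpoint in the interior of the other. Since they overlap, they are equal. Lemma \ref{conclude} now gives (ii).

For (iii), the circle action of an algebraic system has finitely many isolated fixed points. So we may fix the level of the marked point and take it to be $0$. Fix one system as a reference, with polygon $\Delta$.

For some $\varepsilon>0$, the points of $\C^2\setminus Y$ in the interior of $B$ over $(0,\varepsilon)$ form finitely many analytic graphs. Shrink $\varepsilon$ so that $L$ has no critical value in $(0,\varepsilon)$. The images of these graphs under $\psi$, together with the two edges of $\Delta$, are then the graphs of finitely many analytic functions $y_1,\dots,y_q$ on $(0,\varepsilon)$. They depend only on the reference system.

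Let $\Delta'$ be the polygon of any other system under consideration. Its slices have the same lengths as those of $\Delta$. For small $l>0$ the slices overlap, so one endpoint of $\Delta'_l$ lies in $\Delta_l$. By $(*)$, an edge of $\Delta'$ agrees with some $y_a$ at uncountably many $l$. Then $y_a$ is the affine function describing that edge. As the lengths of the slices are known, this leaves finitely many possibilities for the lower edge of $\Delta'$ just to the right of $0$.

The rest of the lower boundary is determined by which isolated fixed points contribute vertices to it (Section \ref{sec:inv}). This is a finite choice. The upper boundary is then determined by the Duistermaat--Heckman function. So there are finitely many possible polygons $\Delta'$, and (i) completes the proof.
\end{proof}

\section{The spin-oscillator and other examples}

The coupled spin-oscillator is the system
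\[
L=\mu\,\frac{u^2+v^2}{2}+\lambda(z-1),\qquad H=\frac{xu+yv}{2}
\]
on $\mathbb S^2\times\R^2$ with the form $\lambda\,\omega_{\mathbb S^2}\oplus\mu\,\omega_{\R^2}$. Its circle action has two fixed points. By \cite[Section 3]{ADH}, the reduced Hamiltonian in canonical coordinates $(q,p)$ is $\sqrt{R(p)}\cos q$, where
\[
R(p)=\frac{p(p-l)(l+2\lambda-p)}{2\lambda^2\mu}.
\]
For any reduced Hamiltonian of this form we have $\dot p^2=R(p)-h^2$, so
\begin{equation}\label{Tell}
T(l,h)=\oint\frac{dp}{\sqrt{R(p)-h^2}}.
\end{equation}

\begin{lemm}\label{spin}
Let $l>-2\lambda$ be generic. For the spin-oscillator, $T(l,\cdot)$ has no real logarithmic point other than $\pm h_+(l)$, and $I(l,\cdot)$ extends to an analytic diffeomorphism of $\R$.
\end{lemm}

\begin{proof}
For $l\ne0$ the cubic $R$ has three distinct real roots. So it has one positive critical value, namely $h_+^2$, and one negative critical value. The elliptic curve $y^2=R(p)-h^2$ is therefore smooth for all real $h\ne\pm h_+$. All branches of $T$ are periods of $dp/y$, which proves the first claim.

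At $\pm h_+$ the contour in \eqref{Tell} surrounds the two colliding roots, so $T$ is analytic and non-zero there. Beyond these points it continues as a period of $dp/y$ over a non-zero cycle, and such a period never vanishes. So $T$ extends to a positive analytic function on $\R$.

Under the substitution $p=|h|^{2/3}s$, $y=|h|\,\tilde y$, the curve tends to a smooth cubic as $|h|\to\infty$. Hence $T$ is asymptotic to a positive multiple of $|h|^{-1/3}$, and its integral diverges at both ends.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let the first system be the spin-oscillator. We verify the hypothesis of Lemma \ref{conclude}. For generic $l\in J_1$, Lemma \ref{spin} allows us to define
\[
e=I(l,\cdot)^{-1}\circ I'(l,\cdot)
\]
on all of $(h'_-,h'_+)$. This function is analytic and increasing, and it has finite limits at both ends. It is algebraic on a subinterval by Lemma \ref{galg}, hence everywhere. By Proposition \ref{transfer}, its two limits are real logarithmic points. So they are $-h_+$ and $h_+$, and $\Delta'_l=\Delta_l$.
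\end{proof}

\begin{re}
Consider the coupled angular momenta on $\mathbb S^2\times\mathbb S^2$, with $L=R_1z_1+R_2z_2$ and $H=(1-t)z_1+t(x_1x_2+y_1y_2+z_1z_2)$, for parameters at which there is a focus-focus point. On a level of $L$, the quantity $\dot z_1^2$ is proportional to
\[
t^2(1-z_1^2)(1-z_2^2)-\big(h-(1-t)z_1-tz_1z_2\big)^2.
\]
This is a cubic in $z_1$ with leading coefficient $2t(1-t)R_1/R_2\ne0$. On a regular torus the two turning points are simple roots, so all three roots are simple. Hence the system is primitive.
\end{re}

Finally we show that Theorem B(ii) needs primitivity. The reason is that two real ovals of one elliptic curve have the same period.

\begin{ex}\label{counter}
Let $a,b>1$. Consider the toric manifold with moment map $(l,p)$ and Delzant polygon
\[
-1\le l\le1,\qquad \max(0,l)\le p\le b.
\]
Let $q$ be the angle conjugate to $p$, and set
\[
L=l,\qquad H_{a,b}=\sqrt{R_{a,b}(p)}\cos q,\qquad R_{a,b}(p)=p(p-l)(b-p)(a+p-l).
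\]
In Delzant's construction, $p$, $p-l$ and $b-p$ are the functions $|\zeta_k|^2/2$ for three of the complex coordinates. Then $H_{a,b}$ is a constant multiple of $\sqrt{a+p-l}\,\Re(\zeta_1\zeta_2\bar\zeta_3)$. Since $a+p-l>0$, the system is algebraic.

The function $\log R_{a,b}$ is strictly concave in $p$. So on the smooth part of each reduced space, including the two fixed spheres, $H_{a,b}$ has exactly two critical points, a non-degenerate maximum and a non-degenerate minimum. At the fixed point $l=p=0$, the quadratic parts are proportional to $|\zeta_1|^2-|\zeta_2|^2$ and $\Re(\zeta_1\zeta_2)$. Thus the system is semitoric with one focus-focus point.

We have $R_{a,b}(l-p)=R_{b,a}(p)$. For small $(l,h)\ne0$, the periods \eqref{Tell} of $H_{a,b}$ and $H_{b,a}$ are therefore the integrals of $dp/y$ over the two real ovals of the same curve $y^2=R_{a,b}(p)-h^2$. These ovals are homologous up to orientation, so $T_{a,b}=T_{b,a}$ near $0$.

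The reduced area of $\{H_{a,b}\le h\}$ is
\[
\pi\big(b-\max(0,l)\big)+\int_0^hT_{a,b}(l,s)\,ds.
\]
For $|l|<1$ the circle acts freely along the minimum of $H_{a,b}$, so this area is a valid choice of $2\pi I$. Hence the actions of the two systems differ by a constant near $0$. Comparing logarithmic terms as in Lemma \ref{propag} shows that their Taylor series invariants agree.

Both systems have $L(M)=[-1,1]$. For $a\ne b$ their volumes differ, so they are not isomorphic.
\end{ex}

\end{document}
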